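\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,natbib}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\VaR}{VaR}
\DeclareMathOperator{\arsinh}{arsinh}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{\bf The Harmonic Mean p-Value Is Anti-Conservative at Every Level under Gaussian, t and Clayton Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A weighted average of independent Pareto variables with infinite mean is stochastically larger than any one of them. In testing, this makes the harmonic mean p-value anti-conservative at every level. In risk management, it means that diversification raises every quantile of the loss. The inequality is known under negative dependence and for a few special positively dependent models, but the Gaussian and t copulas have remained open. This paper proves it for every Gaussian copula, every t copula and every Clayton copula, in all dimensions, for all weights and at all levels. It also holds for two-sided, chi-squared and $F$ tests, and for t tests with separately estimated variances. Consequently, under these copulas Value-at-Risk is superadditive at every level for generalized Pareto losses with infinite means and possibly different shapes. The proof is an exact version of the single-jump argument behind heavy-tailed combination tests. It requires only that, on a suitable scale, no statistic can overtake the one on which it is regressed. Two counterexamples show that neither total positivity nor elliptical symmetry can replace this condition.
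\end{abstract}

\section{Introduction}

Averages of very heavy-tailed variables arise both in the combination of p-values and in the aggregation of catastrophic losses. In both settings the variables are dependent, and one needs to know how the average compares with a single term.

Specifically, let $P_1,\ldots,P_n$ be uniform p-values and let $w_1,\ldots,w_n$ be nonnegative weights with sum one. The harmonic mean p-value of \citet{wilson} is $H_w=(\sum_iw_i/P_i)^{-1}$. Each $1/P_i$ is Pareto with tail index one. The question is whether
\begin{equation}\label{eq:goal}
\Pr(H_w\leqslant\alpha)\geqslant\alpha\qquad\text{for every }\alpha\in(0,1).
\end{equation}
If so, there is no level at which $H_w$ is conservative. Equivalently, a diversified portfolio of Pareto losses is stochastically larger than a concentrated one.

For two independent losses this phenomenon appears in \citet{ems}, and \citet{ibragimov} developed it for stable laws. \citet{cew} proved it for Pareto losses and their increasing convex transforms under independence and a form of negative association. Later work enlarged the class of marginal distributions, under independence or negative dependence \citep{shneer,muller,alo}, and compared portfolios by majorization \citep{chwz}. The work closest to ours is \citet{cwwz}. They established \eqref{eq:goal} under negative upper orthant dependence, for extremal mixture copulas, and for part of the Clayton family.

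These results leave out the models of positive dependence that are used most often. To our knowledge, \eqref{eq:goal} has not been proved for a Gaussian copula with correlation in $(0,1)$, even when $n=2$, or for the t copulas. The available theory for such models is asymptotic, with the level tending to zero \citep{liuxie,fang,gjw,gmww,cgss} or the dimension growing \citep{ota,yangxue}. A first-order limit cannot decide \eqref{eq:goal}, because its two sides agree to first order as $\alpha\to0$.

This paper settles the question for these models. We start from the idea of \citet{gjw}, who showed that heavy-tailed combination tests become equivalent to the Bonferroni test as $\alpha\to0$. On the heavy-tailed scale a rejection is produced by one large coordinate, and a Gaussian regression on that coordinate shows that the others fall behind it. We turn this into an inequality with no error term. Each coordinate receives a share of a rejection, computed along its own regression path. If the other coordinates can never move faster than the one being varied, the shares cannot exceed the total. For Gaussian statistics this condition is simply $\rho_{ij}\leqslant1$. After a change of scale it also holds for t statistics and Clayton copulas, although these are asymptotically dependent.

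\section{Model setup and theoretical results}

\subsection{Model setup}

Consider statistics $D=(D_1,\ldots,D_n)$. Each $D_i$ takes values in a nondegenerate interval $I_i$ and has a continuous distribution function $G_i$. Large values are significant, so the p-values are $P_i=1-G_i(D_i)$. An increasing transformation of $D_i$ does not change $P_i$, and we are free to choose a convenient scale.

\begin{definition}[Sub-uniformity]
Following \citet{cwwz}, we call $H_w$ sub-uniform if \eqref{eq:goal} holds. It is strictly sub-uniform if the inequality is strict for every $\alpha\in(0,1)$.
\end{definition}

\subsection{Tail properties of the harmonic mean}

We first recall what is known for small $\alpha$. The following result is the Pareto case of the two main theorems of \citet{gjw}. It is not used in our proofs.

\begin{theorem}[\citealp{gjw}]\label{thm:gjw}
Let the p-values be one-sided or two-sided p-values of standard normal statistics that are pairwise normal with $|\rho_{ij}|<1$. Fix $n$ and positive weights. As $\alpha\to0$, $\Pr(H_w\leqslant\alpha)/\alpha\to1$. Moreover, the events $\{H_w\leqslant\alpha\}$ and $\{\min_iP_i/w_i\leqslant\alpha\}$ differ by an event of probability $o(\alpha)$.
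\end{theorem}

The first limit also holds under multivariate regular variation, which includes the t copulas \citep{gmww,cgss}. At a fixed level, the rejection region of $H_w$ contains that of the weighted Bonferroni test, whose size is at most $\alpha$. To prove \eqref{eq:goal} one must show that rejections caused jointly by several coordinates make up for all the overlap among the Bonferroni events. Positive dependence increases that overlap, and this is the source of the difficulty.

\subsection{Sub-uniformity at every level}

Our condition describes how the whole vector responds when one coordinate is varied.

\begin{definition}[Non-overtaking statistics]\label{def:no}
The vector $D$ is non-overtaking if, for each $i$, there are a random element $\xi_i$ independent of $D_i$ and a map
\[
\Gamma_i(x,\xi)=\{\Gamma_{i1}(x,\xi),\ldots,\Gamma_{in}(x,\xi)\}\in I_1\times\cdots\times I_n,\qquad x\in I_i,
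\]
continuous in $x$ and measurable in $\xi$, such that $D=\Gamma_i(D_i,\xi_i)$ almost surely, $\Gamma_{ii}(x,\xi)=x$, and
\begin{equation}\label{eq:no}
\Gamma_{ij}(y,\xi)-\Gamma_{ij}(x,\xi)\leqslant y-x\qquad\text{for all $j$ and all $x<y$ in $I_i$}.
\end{equation}
It is strictly non-overtaking if, in addition,
\begin{enumerate}
\item[(a)] each $G_i$ is strictly increasing on $I_i$;
\item[(b)] the inequality \eqref{eq:no} is strict for $j\neq i$;
\item[(c)] $G_j\{\Gamma_{ij}(x,\xi_i)\}>0$ almost surely, for each $j\neq i$ and each fixed $x\in I_i$.
\end{enumerate}
\end{definition}

The curve $x\mapsto\Gamma_i(x,\xi_i)$ is the regression path of coordinate $i$, and $\xi_i$ plays the role of the residual. No sign is imposed on the dependence. Independent statistics are non-overtaking, and so are identical ones.

\begin{theorem}\label{thm:main}
If $D$ is non-overtaking, then $H_w$ is sub-uniform for every weight vector $w$. If $D$ is strictly non-overtaking and at least two weights are positive, then $H_w$ is strictly sub-uniform.
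\end{theorem}

The argument can be summarized as follows. The test rejects when the weighted average of the odds $(1-P_i)/P_i$ reaches $\tau=(1-\alpha)/\alpha$. Given a rejection, we lower $D_i$ along its path until the test would accept, and record the odds of coordinate $i$ at that point as its share. By \eqref{eq:no}, the weighted average of the shares is at most $\tau$. Because the tail index is one, each share has expectation at least the acceptance probability. Hence $\Pr(\text{accept})\leqslant\tau\Pr(\text{reject})$, which is \eqref{eq:goal}.

\begin{remark}
Conditioning on the residual of a regression on one statistic is also the basis of the conditional calibration of \citet{fithianlei}. Decomposing a measure along the gradient lines of a Lipschitz function is a standard device in isoperimetry \citep{klartag}. The new step is the comparison of $n$ such decompositions at one sample point, given in Lemma~\ref{lem:share}.
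\end{remark}

\subsection{Superadditivity of Value-at-Risk}

Write $\VaR_q(X)=\inf\{x:\Pr(X\leqslant x)\geqslant q\}$. Consider losses $X_i=f_i(1/P_i)$, where each $f_i$ is nondecreasing and convex on $[1,\infty)$. Apart from constants, these are the super-Pareto losses of \citet{cew}, to whom the reduction to tail index one by convexity is due. They include Pareto losses with tail index at most one and generalized Pareto losses with shape parameter at least one.

\begin{corollary}\label{cor:var}
Suppose that $H_w$ is sub-uniform for every $w$, as it is when $D$ is non-overtaking. Then
\[
\VaR_q\Big(\sum_{i=1}^nX_i\Big)\geqslant\sum_{i=1}^n\VaR_q(X_i)\qquad\text{for every }q\in(0,1).
\]
In particular, if $f_1=\cdots=f_n$, then $\sum_iw_iX_i$ is stochastically at least as large as $X_1$.
\end{corollary}

The right side is the Value-at-Risk of the comonotonic sum. Thus, among all the dependence structures treated below, perfect positive dependence is the most favorable one at every level.

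\section{The harmonic mean under Gaussian dependence}

We call a function $N:\R^d\to\R$ a \emph{score} if $N(z)=\langle v,z\rangle$ for a unit vector $v$, or $N(z)=\|\Pi z\|$ for a nonzero orthogonal projection $\Pi$. Let $Z$ be standard normal in $\R^d$. A score of the first kind gives a one-sided $z$ test. A score of the second kind gives a chi-squared test, which is a two-sided $z$ test when $\Pi$ has rank one. Any correlation matrix, singular or not, is obtained by taking $\rho_{ij}=\langle v_i,v_j\rangle$.

\begin{theorem}\label{thm:gauss}
For any scores $N_1,\ldots,N_n$, the statistics $D_i=N_i(Z)$ are non-overtaking. Hence $H_w$ is sub-uniform for any collection of one-sided, two-sided and chi-squared tests computed from a Gaussian vector. For one-sided or two-sided $z$ tests with $|\rho_{ij}|<1$ for all $i\neq j$, the statistics are strictly non-overtaking.
\end{theorem}

For jointly normal statistics with imperfect correlations and at least two positive weights, Theorems~\ref{thm:gjw} and~\ref{thm:gauss} together give
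\[
\alpha<\Pr(H_w\leqslant\alpha)=\alpha\{1+o(1)\}.
\]
The size approaches the nominal level from above and never attains it.

\begin{remark}
Corollary~\ref{cor:var} now applies to every Gaussian copula, and its restriction on the tail index is sharp. For Pareto losses with index $\gamma>1$ and $|\rho_{ij}|<1$, the tail of $\sum_iw_iX_i$ is asymptotically $\sum_iw_i^\gamma$ times that of $X_1$ \citep{gjw}. This factor is less than one when two weights are positive.
\end{remark}

\section{The harmonic mean under asymptotic dependence}

A shared variance estimate makes the statistics large together, so a single coordinate no longer accounts for a rejection. The non-overtaking property nevertheless survives on the inverse hyperbolic sine scale. Let $S>0$ be independent of $Z$ with $S^2\sim\chi^2_\nu$, where $\nu>0$ need not be an integer.

\begin{theorem}\label{thm:t}
For any scores $N_1,\ldots,N_n$, the statistics $D_i=\arsinh\{N_i(Z)/S\}$ are non-overtaking. Hence $H_w$ is sub-uniform under every t copula, and for any collection of one-sided t, two-sided t and $F$ tests with a common variance estimate. For one-sided or two-sided t tests with $|\rho_{ij}|<1$ for all $i\neq j$, the statistics are strictly non-overtaking.
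\end{theorem}

The Clayton copula with parameter $\theta>0$ is $C_\theta(u)=(\sum_iu_i^{-\theta}-n+1)^{-1/\theta}$. The next result covers the whole family, in both orientations.

\begin{theorem}\label{thm:clayton}
Let $\theta>0$. If $(P_1,\ldots,P_n)$ or $(1-P_1,\ldots,1-P_n)$ has distribution function $C_\theta$, then $H_w$ is sub-uniform. It is strictly sub-uniform when at least two weights are positive.
\end{theorem}

These theorems might suggest that \eqref{eq:goal} follows from positive dependence, or from elliptical symmetry. Neither is the case.

\begin{proposition}\label{prop:counter}
Take equal weights.
\begin{enumerate}
\item[(i)] For every $\alpha\in(0,1)$ there are two uniform p-values whose joint density is totally positive of order two and for which $\Pr(H_w\leqslant\alpha)<\alpha$.
\item[(ii)] There is a scale mixture of spherical normal vectors whose exact one-sided p-values satisfy $\Pr(H_w\leqslant0.05)<0.02$.
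\end{enumerate}
\end{proposition}

\section{Examples with separately estimated variances}

In many applications each test has its own variance estimate, and the statistics are not multivariate t. Such cases reduce to a model on the sphere.

\begin{theorem}\label{thm:sphere}
Let $U$ be uniform on the unit sphere of $\R^d$, where $d\geqslant2$. Let $N_1,\ldots,N_n$ be scores whose projections, if any, have rank less than $d$. Then the statistics $D_i=\arcsin N_i(U)$ are non-overtaking, and $H_w$ is sub-uniform.
\end{theorem}

\subsection{Marginal association tests}

Suppose that a response follows a normal linear model in some adjustment covariates. We test $n$ further covariates, or blocks of covariates, by adding each separately to this model, as in gene-level association testing. Let $d$ be the dimension of the residual space of the null model. Under the null, the normalized residual $U$ is uniform on the unit sphere of that space.

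The t statistic of covariate $i$ is $(d-1)^{1/2}\tan(\arcsin\langle v_i,U\rangle)$, where $v_i$ is the normalized residual of the covariate. The $F$ statistic of a block is an increasing function of $\|\Pi_iU\|$, where $\Pi_i$ projects onto the residualized block. By Theorem~\ref{thm:sphere}, $H_w$ is sub-uniform for every design in which these tests are defined.

\subsection{Multiple endpoints}

Now suppose that one covariate, such as treatment, is tested against $n$ jointly normal responses with an arbitrary covariance matrix $\Sigma$ with positive diagonal. Each response has its own t test. In orthonormal coordinates of the residual space, the null data form a $d\times n$ matrix $Y$ with independent $N(0,\Sigma)$ rows. The $i$th t statistic is an increasing function of $\langle e,Y_i/\|Y_i\|\rangle$, where $e$ is a fixed unit vector and $Y_i$ is the $i$th column.

Let $Q$ be a uniformly distributed orthogonal matrix independent of $Y$. Since $QY$ and $Y$ have the same law, we may replace these inner products by $\langle Q^\top e,Y_i/\|Y_i\|\rangle$. Conditionally on $Y$, this is the model of Theorem~\ref{thm:sphere} with $U=Q^\top e$ and $v_i=Y_i/\|Y_i\|$. The marginal laws do not depend on the $v_i$, so the conditional p-values are the usual ones. Averaging over $Y$ gives \eqref{eq:goal} for one-sided and two-sided t tests.

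\section{Discussion}

In all the models above, a level-$\alpha$ test based on $H_w$ needs a cutoff of at most $\alpha$, and a strictly smaller one in the strict cases. Our bound does not say how much smaller. It is not an objection to calibrated versions of the test, such as the Landau calibration of \citet{wilson} or the rescaling of \citet{vovkwang}. It does determine the sign of errors that are hard to resolve by simulation. For multivariate t statistics at $\alpha=5\times10^{-4}$, \citet{gjw} report some estimated sizes up to about two standard errors below $\alpha$. By Theorem~\ref{thm:t}, the true sizes exceed $\alpha$.

The proof uses the exact Pareto form of the transformation, and it extends to other marginals only through convexity. It does not cover the Cauchy combination test, which can be conservative under negative correlation \citep{gjw}. Nor does it cover Fr\'echet losses with index one, for which the inequality is known under negative dependence \citep{shneer}. We also leave open whether the majorization ordering of \citet{chwz} holds under exchangeable Gaussian copulas.

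\newpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}

\section{Proofs of theoretical results}

\subsection{Notation}

A subvector of a non-overtaking vector is non-overtaking, and the same is true of the strict property. We may therefore delete coordinates with zero weight and assume that every $w_i>0$. Fix $\alpha\in(0,1)$ and put $\tau=(1-\alpha)/\alpha$. Define
\[
O_i(x)=\frac{G_i(x)}{1-G_i(x)}\in[0,\infty],\qquad \Lambda(z)=\sum_{i=1}^nw_iO_i(z_i),
\]
with $G_i(-\infty)=O_i(-\infty)=0$. These functions are nondecreasing and continuous as maps into $[0,\infty]$. Since $\Lambda(D)=1/H_w-1$, the rejection event is
\[
A=\{H_w\leqslant\alpha\}=\{\Lambda(D)\geqslant\tau\}.
\]
The upper end of the acceptance set on the $i$th path is
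\begin{equation}\label{eq:beta}
\beta_i=\sup\big[x\in I_i:\ \Lambda\{\Gamma_i(x,\xi_i)\}<\tau\big],
\end{equation}
with $\sup\emptyset=-\infty$. The set in \eqref{eq:beta} is relatively open in $I_i$, so the supremum can be taken over rational $x$. Hence $\beta_i$ is a measurable function of $\xi_i$, and it is independent of $D_i$. Every $x$ in the set satisfies $w_iO_i(x)<\tau$. Therefore $O_i(\beta_i)\leqslant\tau/w_i$, and in particular $G_i(\beta_i)<1$ and $\beta_i<\infty$. The share of coordinate $i$ is the bounded random variable
\[
B_i=O_i(\beta_i)\,1_{\{D_i>\beta_i\}}.
\]
All lemmas are proved in Section~\ref{sec:lemmas}.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:mean}
If $D$ is non-overtaking, then $\E(B_i)\geqslant1-\Pr(A)$ for every $i$.
\end{lemma}

\begin{lemma}\label{lem:share}
If $D$ is non-overtaking, then $\sum_iw_iB_i\leqslant\tau1_A$ almost surely. If $D$ is strictly non-overtaking and $n\geqslant2$, then $\sum_iw_iB_i<\tau$ almost surely.
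\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The weights sum to one, so the two lemmas give
\begin{equation}\label{eq:chain}
1-\Pr(A)\leqslant\E\Big(\sum_{i=1}^nw_iB_i\Big)\leqslant\tau\Pr(A).
\end{equation}
Thus $\Pr(A)\geqslant1/(1+\tau)=\alpha$. In the strict case, $\sum_iw_iB_i<\tau1_A$ almost surely on $A$, and $A$ has positive probability. The second inequality in \eqref{eq:chain} is then strict, and $\Pr(A)>\alpha$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:var}}

\begin{proof}
Put $y=1/(1-q)>1$. Since $f_i$ is nondecreasing and is continuous at $y$, we have $\VaR_q(X_i)=f_i(y)$. Let $b_i\geqslant0$ be a subgradient of $f_i$ at $y$, and let $b=\sum_ib_i$. Convexity gives
\[
\sum_iX_i\geqslant\sum_if_i(y)+\sum_ib_i(1/P_i-y).
\]
If $b=0$, the conclusion follows at once. Otherwise take $w_i=b_i/b$, so that the last sum equals $b(1/H_w-y)$. It remains to show that $\VaR_q(1/H_w)\geqslant y$.

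For $0<x<y$, choose $\alpha$ with $1-q<\alpha<\min(1,1/x)$. Sub-uniformity yields
\[
\Pr(1/H_w\leqslant x)\leqslant\Pr(H_w>\alpha)\leqslant1-\alpha<q,
\]
as required. For the last assertion, apply the inequality to the functions $w_if_1$. It gives $\VaR_q(\sum_iw_iX_i)\geqslant\VaR_q(X_1)$ for all $q$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:gauss}, \ref{thm:t} and~\ref{thm:sphere}}

\begin{lemma}\label{lem:lip}
The following functions of $x$ are $1$-Lipschitz on $\R$:
\begin{enumerate}
\item[(i)] $ax+b$, for $|a|\leqslant1$ and $b\in\R$;
\item[(ii)] $\arsinh(a\sinh x+b\cosh x)$, for $|a|\leqslant1$ and $b\in\R$;
\item[(iii)] $\arcsin(a\sin x+b\cos x)$, for $a^2+b^2\leqslant1$.
\end{enumerate}
In cases (i) and (ii), the derivative has absolute value less than one everywhere if $|a|<1$.
\end{lemma}

The three proofs use the same decomposition of $Z$. If $N_i(z)=\langle v_i,z\rangle$, put $u_i=v_i$ and $J_i=\R$. If $N_i(z)=\|\Pi_iz\|$, put $u_i=\Pi_iZ/\|\Pi_iZ\|$ and $J_i=[0,\infty)$. In either case write
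\begin{equation}\label{eq:dec}
Z=N_i(Z)u_i+Z_i^\perp.
\end{equation}
The variables $N_i(Z)$, $u_i$ and $Z_i^\perp$ are independent, and $u_i$ is a unit vector orthogonal to $Z_i^\perp$. Moreover, $N_i(tu_i+cZ_i^\perp)=t$ for all $t\in J_i$ and $c\in\R$.

Every score has the form $N_j(z)=\max_{v\in V_j}\langle v,z\rangle$ for a compact set $V_j$ of unit vectors. This set is either a single point or the unit sphere of the range of $\Pi_j$. Increasing functions commute with maxima, and a maximum of $1$-Lipschitz functions is $1$-Lipschitz. It therefore suffices to verify the Lipschitz property of each path for a linear score $\langle v,\cdot\rangle$.

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Take $I_i=J_i$, $\xi_i=(u_i,Z_i^\perp)$ and
\[
\Gamma_{ij}(x,\xi_i)=N_j(xu_i+Z_i^\perp).
\]
By \eqref{eq:dec}, $D=\Gamma_i(D_i,\xi_i)$ and $\Gamma_{ii}(x,\xi_i)=x$. Lemma~\ref{lem:lip}(i), with $a=\langle v,u_i\rangle$, gives \eqref{eq:no}.

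For one-sided or two-sided tests, $u_i=\pm v_i$. For $j\neq i$, the function $\Gamma_{ij}$ is then $\pm\rho_{ij}x+\langle v_j,Z_i^\perp\rangle$ or its absolute value. If $|\rho_{ij}|<1$, conditions (a) and (b) of Definition~\ref{def:no} are immediate. Condition (c) is automatic when test $j$ is one-sided. When it is two-sided, (c) says that $\Gamma_{ij}(x,\xi_i)\neq0$ almost surely. This holds because $\langle v_j,Z_i^\perp\rangle$ is independent of $u_i$ and is normal with variance $1-\rho_{ij}^2>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:t}]
Let $k$ be the rank of $\Pi_i$, with $k=1$ for a linear score. On $J_i\times(0,\infty)$, the pair $\{N_i(Z),S\}$ has density proportional to
\[
|t|^{k-1}s^{\nu-1}\exp\{-(t^2+s^2)/2\}.
\]
This density factorizes in polar coordinates. Hence $r_i=\{N_i(Z)^2+S^2\}^{1/2}$ is independent of $N_i(Z)/S=\sinh D_i$. The pair $\{N_i(Z),S\}$ is also independent of $(u_i,Z_i^\perp)$, so $\xi_i=(u_i,Z_i^\perp,r_i)$ is independent of $D_i$.

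Since $S=r_i/\cosh D_i$, equation \eqref{eq:dec} becomes
\[
Z/S=u_i\sinh D_i+(Z_i^\perp/r_i)\cosh D_i.
\]
Take $I_i=J_i$ and
\[
\Gamma_{ij}(x,\xi_i)=\arsinh N_j\{u_i\sinh x+(Z_i^\perp/r_i)\cosh x\}.
\]
Scores are positively homogeneous, so $D=\Gamma_i(D_i,\xi_i)$ and $\Gamma_{ii}(x,\xi_i)=x$. Lemma~\ref{lem:lip}(ii), with $a=\langle v,u_i\rangle$ and $b=\langle v,Z_i^\perp\rangle/r_i$, gives \eqref{eq:no}. The usual t and $F$ statistics are increasing functions of the $D_i$, and so they have the same p-values.

For one-sided or two-sided t tests and $j\neq i$, the function $\Gamma_{ij}$ is the one in Lemma~\ref{lem:lip}(ii) with $a=\pm\rho_{ij}$, or its absolute value. If $|\rho_{ij}|<1$, the last part of that lemma gives (b), and (a) is clear. Condition (c) follows as before, because $\langle v_j,Z_i^\perp\rangle$ is a nondegenerate normal variable independent of $(u_i,r_i)$.
\end{proof}

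\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Write $U=Z/\|Z\|$ and $e_i=Z_i^\perp/\|Z_i^\perp\|$. The rank condition ensures that $e_i$ is defined almost surely and that $D_i$ has a continuous law. The variable $D_i$ is a function of $\{N_i(Z),\|Z_i^\perp\|\}$, and so it is independent of $\xi_i=(u_i,e_i)$. Also $U=u_i\sin D_i+e_i\cos D_i$.

Take $I_i=J_i\cap[-\pi/2,\pi/2]$ and
\[
\Gamma_{ij}(x,\xi_i)=\arcsin N_j(u_i\sin x+e_i\cos x).
\]
Then $D=\Gamma_i(D_i,\xi_i)$ and $\Gamma_{ii}(x,\xi_i)=x$. Since $u_i$ and $e_i$ are orthonormal, $a=\langle v,u_i\rangle$ and $b=\langle v,e_i\rangle$ satisfy $a^2+b^2\leqslant1$. Lemma~\ref{lem:lip}(iii) gives \eqref{eq:no}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:clayton}}

\begin{proof}
We use the frailty representation of \citet{mo}. Let $E_1,\ldots,E_n$ be standard exponential and let $V$ be gamma with shape $1/\theta$ and scale one, all independent. Put $D_i=\log(1+E_i/V)\in I_i=(0,\infty)$. The Laplace transform of $V$ gives
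\[
\Pr(D_1>x_1,\ldots,D_n>x_n)=\Big\{1+\sum_i(e^{x_i}-1)\Big\}^{-1/\theta}.
\]
Thus $P_i=e^{-D_i/\theta}$, and these p-values have distribution function $C_\theta$.

For independent gamma variables with a common scale, the sum $R_i=E_i+V$ is independent of the ratio $V/R_i=e^{-D_i}$. Hence $\xi_i=\{R_i,(E_j)_{j\neq i}\}$ is independent of $D_i$. Define $\Gamma_{ii}(x,\xi_i)=x$ and
\[
\Gamma_{ij}(x,\xi_i)=\log\{1+(E_j/R_i)e^x\},\qquad j\neq i.
\]
Then $D=\Gamma_i(D_i,\xi_i)$. For $j\neq i$, the function $\Gamma_{ij}$ is positive and its derivative lies in $(0,1)$. So $D$ is strictly non-overtaking.

The vector $-D$, with $I_i=(-\infty,0)$ and paths $-\Gamma_i(-x,\xi_i)$, is strictly non-overtaking for the same reason. Its p-values are $1-P_i$. Theorem~\ref{thm:main} applies to both vectors.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:counter}}

\begin{proof}
(i) For $a\in(\alpha/2,\alpha)$, let $(P_1,P_2)$ have density
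\[
a^{-1}1_{\{p_1\leqslant a,\ p_2\leqslant a\}}+(1-a)^{-1}1_{\{p_1>a,\ p_2>a\}}
\]
on the unit square. The marginals are uniform. The density is a nonnegative diagonal $2\times2$ matrix evaluated at nondecreasing functions of $p_1$ and $p_2$, so it is totally positive of order two.

On the upper block, $H_w\leqslant\alpha$ forces $1/P_i>2/\alpha-1/a$ for both $i$. Equivalently, $P_i-a<2a(\alpha-a)/(2a-\alpha)$. Therefore
\[
\Pr(H_w\leqslant\alpha)\leqslant a+\frac1{1-a}\left\{\frac{2a(\alpha-a)}{2a-\alpha}\right\}^2
=\alpha-(\alpha-a)+O\{(\alpha-a)^2\}.
\]
This is less than $\alpha$ when $a$ is close enough to $\alpha$.

(ii) Let $T_i=RZ_i$, where the $Z_i$ are independent standard normal variables. The factor $R$ is independent of them, and equals $M$ with probability $0.01$ and $1$ otherwise. With $\bar\Phi$ the standard normal survival function, the exact p-values are $\pi_M(T_i)$, where
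\[
\pi_M(t)=0.99\,\bar\Phi(t)+0.01\,\bar\Phi(t/M).
\]
For $M\geqslant2$ we have $1/\pi_M(Z_1)\leqslant100/\bar\Phi(|Z_1|/2)$, which is integrable. By dominated convergence,
\[
\lim_{M\to\infty}\E\{1/\pi_M(Z_1)\}=\int_0^1\frac{du}{0.99u+0.005}=\frac{\log199}{0.99}<20.
\]
Fix $M$ for which the expectation is below $20$. By the law of large numbers, $\Pr(H_w\leqslant0.05\mid R=1)\to0$ as $n\to\infty$. Hence $\Pr(H_w\leqslant0.05)<0.02$ for large $n$.
\end{proof}

\subsection{Proofs of the lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
Outside $A$, the point $D_i$ belongs to the set in \eqref{eq:beta}, and so $D_i\leqslant\beta_i$. Since $\beta_i$ is independent of $D_i$ and $G_i(\beta_i)<1$,
\[
\E(B_i)=\E\big[O_i(\beta_i)\{1-G_i(\beta_i)\}\big]=\E\{G_i(\beta_i)\}=\Pr(D_i\leqslant\beta_i)\geqslant1-\Pr(A).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:share}]
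Work on the event of probability one where $D=\Gamma_i(D_i,\xi_i)$ for all $i$. Let
\[
K=\{i:-\infty<\beta_i<D_i\},
\]
and note that $B_i=0$ for $i\notin K$. If $K$ is empty there is nothing to prove. Outside $A$ we have $D_i\leqslant\beta_i$ for all $i$, so $K$ is empty. It remains to show that $\sum_iw_iB_i\leqslant\tau$ when $K$ is nonempty.

For $i\in K$, the point $\beta_i$ lies between a point of $I_i$ and $D_i$, and hence belongs to $I_i$. Choose $k\in K$ that minimizes $D_i-\beta_i$, and put
\[
s=D_k-\beta_k>0,\qquad z=\Gamma_k(\beta_k,\xi_k).
\]
By \eqref{eq:beta} and continuity, $\Lambda(z)\leqslant\tau$. Apply \eqref{eq:no} on the $k$th path with $x=\beta_k$ and $y=D_k$. Together with the minimality of $s$, this gives
\begin{equation}\label{eq:key}
z_j\geqslant D_j-s\geqslant\beta_j\qquad\text{for every }j\in K.
\end{equation}
Thus $B_j\leqslant O_j(z_j)$ for $j\in K$. The same bound holds trivially for $j\notin K$. Therefore
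\begin{equation}\label{eq:sum}
\sum_jw_jB_j\leqslant\sum_jw_jO_j(z_j)=\Lambda(z)\leqslant\tau.
\end{equation}

Now suppose that $D$ is strictly non-overtaking and $n\geqslant2$. Consider an outcome with $\sum_jw_jB_j=\tau$. Then $K$ is nonempty, and \eqref{eq:sum} forces $B_j=O_j(z_j)<\infty$ for every $j$. If some $j\neq k$ belonged to $K$, condition (b) would make the first inequality in \eqref{eq:key} strict. Condition (a) would then give $O_j(z_j)>O_j(\beta_j)=B_j$, a contradiction. Hence $K=\{k\}$, and
\[
w_kO_k(\beta_k)=\tau,\qquad G_j(z_j)=0\quad\text{for all }j\neq k.
\]
By (a), the first equation identifies $\beta_k$ as a nonrandom point $x_k\in I_k$. The second then reads $G_j\{\Gamma_{kj}(x_k,\xi_k)\}=0$, which has probability zero by (c). A union over the $n$ possible values of $k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lip}]
Part (i) is clear. For (ii), let $h(x)=a\sinh x+b\cosh x$. Then $h'(x)^2-h(x)^2=a^2-b^2$, and so
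\[
\Big\{\frac{d}{dx}\arsinh h(x)\Big\}^2=\frac{h(x)^2+a^2-b^2}{h(x)^2+1}.
\]
This is at most one when $|a|\leqslant1$, and less than one when $|a|<1$.

For (iii), the function equals $\pi/2$ minus the geodesic distance on the unit sphere of $\R^3$ between $\{a,b,(1-a^2-b^2)^{1/2}\}$ and $(\sin x,\cos x,0)$. The second point moves at unit speed, so the triangle inequality gives the claim.
\end{proof}

\end{document}
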